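\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{{\cal A}}
\newcommand{\Rad}{{\cal R}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bf Projective Symmetry and the Sharp Lower Bounds
for the $k$-Plane Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett and Tao showed in \cite{BT} that the $k$-plane transform of a
non-negative function on $\BB R^n$ obeys lower bounds
$\|T_kf\|_q \ge C\|f\|_p$ with $0<p,q<1$.
We find the best constant for all $n$, $k$ and $q$, and prove that, up to
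similarities and scalar factors, the only extremal function is a power of
$(1-|x|^2)_+$.
We also find the best constant for the transform from $j$-planes to $k$-planes.
A limiting case gives Alexandrov's inequalities between mean projections
for arbitrary compact sets.
The method has a parallel in the work of Frenkel and Libine \cite{FL} on the
minimal representation of $O(3,3)$.
We test the problem against elements of $SL(n+1,\BB R)$ which are not among
its symmetries, and we estimate the ratio of two best constants
instead of either one of them.
\end{abstract}

\section{Introduction}

The lines in projective $3$-space form the conformal compactification of the
split quaternions, and the X-ray transform produces solutions of the
ultrahyperbolic equation $\square_{2,2}\varphi=0$ on this space \cite{J}.
In \cite{FL} Frenkel and Libine study an operator on such solutions whose
evident symmetry group is only $SU(1,1) \times SU(1,1)$.
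They avoid evaluating it directly. They set it beside the conformal inversion,
an element of the larger group $O(3,3) \approx SL(4,\BB R)$ whose action was
found by Kobayashi and Mano \cite{KM}, and compute the ratio of the two.
A ratio also appears here, in an extremal problem for the $k$-plane transform
$T_k$, which integrates a function on $\BB R^n$ over affine $k$-planes.
We start from the following theorem of Bennett and Tao \cite{BT}.

\begin{thm}  \label{BT-thm}
Let $1 \le k \le n-1$, and let $0<p,q<1$ satisfy
$n(\frac1p-1)=(n-k)(\frac1q-1)$. Then $\|T_kf\|_q \ge \|f\|_p$
for all measurable $f \ge 0$.
\end{thm}

The relation between $p$ and $q$ is forced by dilations, and the inequality
follows from one of Loomis-Whitney type. The constant $1$ is not optimal.
The best constant was left undetermined in \cite{BT} and, as far as we know,
has not been found for any $q<1$.
For the upper bounds, where $q>1$, the corresponding question was raised by
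Baernstein and Loss \cite{BL}; see \cite{C2,D,Fl} for the endpoint $q=n+1$ and
\cite{R} for the transform from $j$-planes to $k$-planes.
The sharp results in those papers rest on writing $\|T_kf\|_q^q$ as a
multilinear form, with $q$ an integer, and rearranging as in \cite{C1}.
This is not available below $q=1$.

In this paper we find the best constant in Theorem \ref{BT-thm} and all cases
of equality, together with the best constant for the transform from $j$-planes
to $k$-planes (Theorem \ref{main}).
After dualizing, the problem is to compute a number $\Lambda(\gamma)$, where
$\gamma>0$ parametrizes the exponents. This problem is invariant under
similarities only, but the operator in it intertwines two actions of
$SL(n+1,\BB R)$. The maps $x \mapsto x/(1+\epsilon \cdot x)$ force an
inequality between two second moments of an almost extremal function.
That inequality is exactly what is needed to bound
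$\Lambda(\gamma+1)/\Lambda(\gamma)$ from below, and then we let
$\gamma \to \infty$. When $n=3$ and $k=1$, these maps are the conjugates of
translations by the inversion $w_0$ of \cite{FL,KM}.

Several ingredients have a history. Taking a second variation along a
non-compact group after normalizing a center of mass is the method of Hersch
\cite{H} and of Frank and Lieb \cite{FrL}. The projective covariance of Radon
transforms is classical; see \cite{FT,R}. The first part of Lemma
\ref{apriori} is a form of Theorem \ref{BT-thm}, and we prove it again
along the lines of \cite{BT}.

As a by-product we obtain inequalities between the mean volumes of the
projections of a compact set (Corollary \ref{shadows}). For convex bodies they
follow from the Alexandrov-Fenchel inequality \cite{S}, and those involving
the volume have a stronger affine form, due to Milman and Yehudayoff \cite{MY}.
Mean projections of non-convex sets were studied by Ohmann \cite{O}.
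We have not compared his results with the corollary and claim no priority for it.

\section{Statement of the Main Result}

Let $\A_i$ be the space of affine $i$-planes in $\BB R^n$, so that
$\A_0=\BB R^n$. We write a plane as $\zeta=(V,y)=\{x ;\: P_Vx=y\}$, where $V$
is a linear subspace of dimension $n-i$, $P_V$ is the orthogonal projection
onto $V$ and $y \in V$. Then $|\zeta|=|y|$ is the distance from $\zeta$ to the
origin. The measure on $\A_i$ is $d\zeta=dV\,dy$. Integrals over Grassmannians
are always taken with respect to the invariant probability measure.

Fix $0 \le j<k \le n-1$ and put
$$
d=n-j, \qquad m=n-k.
$$
We denote $j$-planes by $\zeta=(V,y)$ and $k$-planes by $\eta=(V',y')$.
The transform from $j$-planes to $k$-planes and its dual are
$$
(\Rad F)(V',y') = \int_{V \supset V'} \int_{V \cap V'^{\perp}}
F(V,y'+z) \,dz\,dV, \qquad
(\Rad^*g)(V,y) = \int_{V' \subset V} g(V',P_{V'}y) \,dV'.
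$$
For $j=0$ we have $\Rad=T_k$. We use the conventions $0^{-1}=\infty$ and
$0 \cdot \infty=0$. By Tonelli's theorem,
$\int (\Rad F)\,g = \int F\,(\Rad^*g)$ for $F,g \ge 0$. For $\gamma \ge 0$ set
$$
c(\gamma) = \frac{\Gamma(\gamma+1+\frac m2)^d}
{\Gamma(\gamma+1)^{d-m} \, \Gamma(\gamma+1+\frac d2)^m}.
$$

\begin{thm}  \label{main}
Let $\gamma>0$, $p=\frac{2\gamma}{2\gamma+m}$ and $q=\frac{2\gamma}{2\gamma+d}$.
Then, for every measurable $F \ge 0$ on $\A_j$,
\begin{equation}  \label{main-ineq}
\|\Rad F\|_{L^q(\A_k)} \ge c(\gamma)^{-1/(2\gamma)} \, \|F\|_{L^p(\A_j)}.
\end{equation}
Equality holds for the functions
\begin{equation}  \label{extremals}
F(\zeta) = \lambda \cdot
\bigl( 1- r^{-2}\dist(\zeta,x_0)^2 \bigr)_+^{\gamma+m/2},
\qquad \lambda,r>0, \quad x_0 \in \BB R^n.
\end{equation}
If $j=0$, there are no other cases of equality with $0<\|F\|_p<\infty$.
\end{thm}

Each pair $0<p,q<1$ with $d(\frac1p-1)=m(\frac1q-1)$ arises from exactly one
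$\gamma$, so the theorem covers all the exponents in this range that dilations
allow. We do not classify the cases of equality for $j>0$.

We work with a dual form of (\ref{main-ineq}). A pair of measurable functions
$\rho: \A_j \to [0,\infty)$ and $\sigma: \A_k \to [0,\infty)$ is called
{\em admissible} if
$$
\Rad^*(\sigma^{-d/2}) \le \rho^{-m/2} \qquad \text{almost everywhere.}
$$
This notion does not involve $\gamma$. Put
$$
M(\rho)=\int_{\A_j} \rho^{\gamma} \,d\zeta, \qquad
M(\sigma)=\int_{\A_k} \sigma^{\gamma} \,d\eta, \qquad
\Lambda(\gamma) = \sup \frac{M(\rho)^m}{M(\sigma)^d},
$$
where the supremum is over admissible pairs with $0<M(\sigma)<\infty$.
If $M(\sigma)=0$, then admissibility gives $M(\rho)=0$.

\begin{thm}  \label{dual}
For every $\gamma>0$ we have $\Lambda(\gamma)=c(\gamma)$.
\end{thm}

Let us deduce (\ref{main-ineq}) from this. We may assume that
$B=\int (\Rad F)^q$ is finite. Define
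\begin{equation}  \label{pair-of-F}
\sigma=(\Rad F)^{2/(2\gamma+d)}, \qquad
\rho=\bigl( \Rad^*(\sigma^{-d/2}) \bigr)^{-2/m}.
\end{equation}
These functions are finite almost everywhere and form an admissible pair with
$M(\sigma)=B$. Moreover,
$\int F\rho^{-m/2} = \int (\Rad F)\,\sigma^{-d/2}=B$, so $\rho>0$ almost
everywhere on $\{F>0\}$. Since $F^p=(F\rho^{-m/2})^p(\rho^{\gamma})^{1-p}$
there, H\"older's inequality gives
\begin{equation}  \label{Holder}
\|F\|_p \le B \cdot M(\rho)^{m/(2\gamma)}
\le B \cdot \bigl( \Lambda(\gamma) B^d \bigr)^{1/(2\gamma)}
= \Lambda(\gamma)^{1/(2\gamma)} \, \|\Rad F\|_q.
\end{equation}

\begin{cor}  \label{shadows}
Let $X \subset \BB R^n$ be compact, and let $\omega_d$ be the volume of the
unit ball in $\BB R^d$. Then
$$
\biggl( \frac1{\omega_d} \int_{\dim V=d} \operatorname{vol}_d(P_VX) \,dV
\biggr)^{1/d}
$$
is a non-increasing function of $d=1,\dots,n$.
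\end{cor}

\pf
The indicator functions of the sets of $j$-planes and of $k$-planes that meet
$X$ form an admissible pair. For every $\gamma$, the numbers $M(\rho)$ and
$M(\sigma)$ are the mean volumes of the projections of $X$ of dimensions $d$
and $m$. Apply Theorem \ref{dual}, let $\gamma \to 0$ and note that
$c(0)=\omega_d^m/\omega_m^d$.
\qed

\section{Admissible Pairs and the Projective Group}

For $r>0$ put
$$
\rho_r(\zeta)=\bigl( 1-|\zeta|^2/r^2 \bigr)_+, \qquad
\sigma_r(\eta)=\bigl( 1-|\eta|^2/r^2 \bigr)_+.
$$

\begin{lem}  \label{operations}
Let $(\rho,\sigma)$ and $(\rho',\sigma')$ be admissible pairs.
\begin{enumerate}
\item[(a)] Translations and dilations of $\BB R^n$ preserve admissibility and
the ratio $M(\rho)^m/M(\sigma)^d$.
\item[(b)] The truncated pair
$(\rho\one_{|\zeta| \le r}, \, \sigma\one_{|\eta| \le r})$ is admissible.
\item[(c)] For $0<\theta<1$ the pair
$(\rho^{\theta}\rho'^{\,1-\theta}, \, \sigma^{\theta}\sigma'^{\,1-\theta})$
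is admissible.
\item[(d)] We have $\Rad^*(\sigma_r^{-d/2})=\rho_r^{-m/2}$ almost everywhere, and
$M(\rho_r)^m/M(\sigma_r)^d=c(\gamma)$.
\end{enumerate}
\end{lem}

\pf
Part (a) is clear. Part (b) holds because $|\eta| \le |\zeta|$ whenever
$\eta \supset \zeta$, and (c) is H\"older's inequality.
In (d) we may take $r=1$. For a random $V' \subset V$, the quotient
$|P_{V'}y|^2/|y|^2$ has the beta distribution with parameters $\frac m2$ and
$\frac{d-m}2$. Its $l$-th moment is $(\frac m2)_l/(\frac d2)_l$.
Hence, for $|y|<1$,
$$
\Rad^*(\sigma_1^{-d/2})(V,y) = \sum_{l=0}^{\infty}
\frac{(\frac d2)_l}{l!} \cdot \frac{(\frac m2)_l}{(\frac d2)_l} \, |y|^{2l}
= (1-|y|^2)^{-m/2}.
$$
For $|y|>1$ both sides are infinite. Finally,
$M(\rho_1)=\pi^{d/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+\frac d2)$, and
$M(\sigma_1)$ is given by the same formula with $m$ in place of $d$.
\qed

In particular, $\Lambda(\gamma) \ge c(\gamma)$. If $F=\rho_r^{\gamma+m/2}$,
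then $\Rad F$ is a multiple of $\sigma_r^{\gamma+d/2}$. The functions
(\ref{pair-of-F}) are then multiples of $\sigma_r$ and $\rho_r$, and the first
inequality in (\ref{Holder}) is an equality. Together with (d), this shows that
the functions (\ref{extremals}) give equality in (\ref{main-ineq}).

Now we bring in the larger group. For $\epsilon \in \BB R^n$ let
$$
\Phi_{\epsilon}(x)=\frac{x}{\ell(x)}, \qquad \ell(x)=1+\epsilon \cdot x,
$$
and for a plane $\zeta=(V,y)$ of any dimension let
$$
J_{\epsilon}(\zeta) =
\Bigl( (1+\epsilon \cdot y)^2 + |y|^2 \, |P_{V^{\perp}}\epsilon|^2 \Bigr)^{1/2}.
$$
This number vanishes only when $\ell \equiv 0$ on $\zeta$. Every other plane is
sent by the projective map $\Phi_{\epsilon}$ to an affine plane
$\Phi_{\epsilon}\zeta$ of the same dimension, and $\Phi_{-\epsilon}$ is the
inverse map.

\begin{prop}  \label{projective}
If $(\rho,\sigma)$ is admissible, then so is the pair defined by
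$$
\tilde\rho(\Phi_{\epsilon}\zeta)=J_{\epsilon}(\zeta)^{-2}\rho(\zeta), \qquad
\tilde\sigma(\Phi_{\epsilon}\eta)=J_{\epsilon}(\eta)^{-2}\sigma(\eta).
$$
With $\nu=2\gamma+n+1$, we have
$$
M(\tilde\rho)=\int \rho^{\gamma} J_{\epsilon}^{-\nu} \,d\zeta, \qquad
M(\tilde\sigma)=\int \sigma^{\gamma} J_{\epsilon}^{-\nu} \,d\eta.
$$
\end{prop}

\pf
We drop the subscript $\epsilon$. Let $L$ be an isomorphism between
$N$-dimensional Euclidean spaces. The tangent space to the Grassmannian of
$i$-dimensional subspaces at $U$ is $\operatorname{Hom}(U,U^{\perp})$, so the
map induced by $L$ has Jacobian
\begin{equation}  \label{Grass}
|\det L|^i \cdot \bigl| \det (L|_U) \bigr|^{-N}.
\end{equation}

Let $\zeta=(V,y)$ be an $i$-plane, and let $x \in \zeta$ with
$\ell=\ell(x) \ne 0$. The differential of $\Phi$ at $x$ is
$Lz=\ell^{-1}\bigl( z-\ell^{-1}(\epsilon \cdot z)x \bigr)$.
Let $Z$ be a unit $i$-vector of $V^{\perp}$, and let $\iota_{\epsilon}$ denote
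contraction with $\epsilon$. Since
$(x-y) \wedge \iota_{\epsilon}Z = (\epsilon \cdot (x-y))Z$, the map $L$ sends
$Z$ to
$$
\ell^{-i}\bigl( Z-\ell^{-1}x \wedge \iota_{\epsilon}Z \bigr)
= \ell^{-i-1}\bigl( (1+\epsilon \cdot y)Z - y \wedge \iota_{\epsilon}Z \bigr).
$$
The two terms on the right are orthogonal. Therefore
\begin{equation}  \label{along}
\bigl| \det(L|_{V^{\perp}}) \bigr| = |\ell|^{-i-1}J(\zeta), \qquad
|\det L|=|\ell|^{-n-1}.
\end{equation}

On the space of pairs $(x,\zeta)$ with $x \in \zeta$, the measure $dx\,dV$
equals $d\zeta$ times Lebesgue measure on $\zeta$. By (\ref{Grass}) and
(\ref{along}), the Jacobian of $\Phi$ on this space is
$|\ell|^{-i-1}J(\zeta)^{-n}$. Dividing by the Jacobian along $\zeta$, we find
that the Jacobian of $\Phi$ on $\A_i$ is $J(\zeta)^{-n-1}$. This gives the
formulas for $M(\tilde\rho)$ and $M(\tilde\sigma)$.

Now fix a $j$-plane $\zeta$ with $J(\zeta)>0$. The $k$-planes
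$\eta \supset \zeta$ correspond to the $(k-j)$-dimensional subspaces of the
$d$-dimensional space $\BB R^n/V^{\perp}$. By (\ref{along}), the map induced by
$L$ on this quotient has determinant of modulus $|\ell|^{-d}J(\zeta)^{-1}$.
Its restriction to the subspace corresponding to $\eta$ has determinant of
modulus $|\ell|^{j-k}J(\eta)/J(\zeta)$. So (\ref{Grass}) shows that
$\eta \mapsto \Phi\eta$ has Jacobian $J(\zeta)^mJ(\eta)^{-d}$ on the set of
$k$-planes containing $\zeta$. Hence
$$
\Rad^*(\tilde\sigma^{-d/2})(\Phi\zeta)
= J(\zeta)^m \cdot \Rad^*(\sigma^{-d/2})(\zeta)
\le \tilde\rho(\Phi\zeta)^{-m/2}
$$
for almost every $\zeta$.
\qed

Let us explain the connection with \cite{FL}, which is not needed for the
proof. Lines in projective $3$-space correspond to null lines in
$\Lambda^2\BB R^4 \simeq \BB R^{3,3}$. The element
$w_0=\operatorname{diag}(I_3,-I_3)$ of $O(3,3)$ is the Hodge star, and
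conjugation by it acts on $SL(4,\BB R)$ as the inverse transpose.
It therefore turns the translation by $-\epsilon$ into $\Phi_{\epsilon}$.

\section{Two A Priori Estimates}

In this section we prove a bound on $\Lambda(\gamma)$ which is not sharp, and a
version of it for distant planes. From now on $C$ denotes positive constants
that depend only on $n$, $j$, $k$ and $\gamma$.

For $i \in \BB Z/d\BB Z$ let $I_i=\{i,i+1,\dots,i+m-1\}$. Each index lies in
exactly $m$ of these $d$ sets. We use the following case of Finner's
inequality \cite{Fi}: if $\Omega$ is a $\sigma$-finite measure space and
$G_i \ge 0$ are measurable functions on $\Omega^{I_i}$, then
\begin{equation}  \label{Finner}
\int_{\Omega^d} \prod_{i=1}^d G_i^{1/m} \le
\prod_{i=1}^d \Bigl( \int_{\Omega^{I_i}} G_i \Bigr)^{1/m}.
\end{equation}

\begin{lem}  \label{apriori}
We have $\Lambda(\gamma) \le 1$. Furthermore, there is a constant $K \ge 2$
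such that, for all admissible pairs and all $r>0$,
\begin{equation}  \label{far}
\int_{|\zeta|>Kr} \rho^{\gamma} \,d\zeta \le
C \Bigl( \int_{|\eta|>r} \sigma^{\gamma} \,d\eta \Bigr)^{d/m}.
\end{equation}
\end{lem}

\pf
Fix $\zeta=(V,y)$, and let $g_1,\dots,g_d$ be a random basis of $V$ whose law
is invariant under the orthogonal group of $V$. Let $V_i$ be the span of the
$g_l$ with $l \in I_i$, and put $\eta_i=(V_i,P_{V_i}y)$. Each $V_i$ is
uniformly distributed in $V$. So, for almost every $\zeta$, the inequality of
arithmetic and geometric means gives
$$
\BB E \prod_i \sigma(\eta_i)^{-1/2} \le \Rad^*(\sigma^{-d/2})(\zeta)
\le \rho(\zeta)^{-m/2}.
$$
Put $\lambda=2\gamma/m$. By H\"older's inequality, every bounded random
variable $w \ge 0$ satisfies
\begin{equation}  \label{weight}
\rho(\zeta)^{\gamma} \, (\BB E w)^{1+\lambda} \le
\BB E \Bigl( w^{1+\lambda} \prod_i \sigma(\eta_i)^{\gamma/m} \Bigr).
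\end{equation}

To prove the first statement, take a random orthonormal basis. Let
$M(\sigma)<\infty$ and $h>0$, and set
$$
A(V')=h+\int_{V'} \sigma(V',y')^{\gamma} \,dy', \qquad
w=\prod_i A(V_i)^{-1/(2\gamma)}.
$$
We integrate (\ref{weight}) over $y \in V$ and apply (\ref{Finner}) with
$\Omega=\BB R$. The right-hand side is then at most $\BB E w$.
By Jensen's inequality, for almost every $V$,
\begin{equation}  \label{geometric}
\int_V \rho^{\gamma} \,dy \le (\BB E w)^{-\lambda} \le
\exp \Bigl( \frac dm \int_{V' \subset V} \log A(V') \,dV' \Bigr).
\end{equation}
Next let $g_1,\dots,g_d$ be independent standard Gaussian vectors in
$\BB R^n$. Their span $V$ is uniformly distributed, and given $V$ they form a
random basis of the kind considered above. By Jensen's inequality again, the
last expression in (\ref{geometric}) is at most
$\BB E \bigl( \prod_i A(V_i)^{1/m} \,\big|\, V \bigr)$.
We average over $V$ and apply (\ref{Finner}) with $\Omega=\BB R^n$ and the
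Gaussian measure. The result is $M(\rho) \le (h+M(\sigma))^{d/m}$, and we let
$h \to 0$.

To prove (\ref{far}), use the Gaussian basis in (\ref{weight}), with $w$ the
indicator function of the event
$$
|g_1 \wedge \dots \wedge g_d| \ge 1/K, \qquad
|P_{V_i}y| \ge |y|/K \quad \text{for all $i$.}
$$
Its probability given $V$ does not depend on $V$ or on $y \ne 0$, and is at
least $\frac12$ for large $K$. If $|y|>Kr$, then $|\eta_i|>r$ on this event.
In the coordinates $x_l=g_l \cdot y$ on $V$ we have
$dy=|g_1 \wedge \dots \wedge g_d|^{-1}dx \le K\,dx$, and the plane $\eta_i$
depends only on the $(g_l,x_l)$ with $l \in I_i$. Hence
$$
\int_{|\zeta|>Kr} \rho^{\gamma} \,d\zeta \le
2^{1+\lambda}K \cdot \BB E \int_{\BB R^d} \prod_i G_i^{1/m} \,dx, \qquad
G_i=\sigma(\eta_i)^{\gamma}\,\one_{|\eta_i|>r}.
$$
Apply (\ref{Finner}) with $\Omega=\BB R^n \times \BB R$ and the product of the
Gaussian and Lebesgue measures. Changing variables back, we see that the
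integral of each $G_i$ is
$\BB E|g_1 \wedge \dots \wedge g_m| \cdot \int_{|\eta|>r} \sigma^{\gamma}$.
\qed

\section{Second Moments of Almost Extremal Pairs}

We do not assume that the supremum $\Lambda(\gamma)$ is attained. In this
section we prepare for the proof of Theorem \ref{dual} by studying the pairs
which nearly attain it. Put
$$
\kappa=\frac md, \qquad \alpha=\frac d{2\gamma+2+d}, \qquad
\beta=\frac m{2\gamma+2+m}, \qquad \tau=\frac{\beta}{\alpha}.
$$
For $0 \le \delta \le \frac18$, an admissible pair with $0<M(\sigma)<\infty$ is
called {\em $\delta$-extremal} if
$$
M(\rho)^{\kappa} \ge (1-\delta) \, \Lambda(\gamma)^{1/d} \, M(\sigma).
$$
If another admissible pair has integrals $A \cdot M(\rho)$ and
$B \cdot M(\sigma)$, then the definition of $\Lambda(\gamma)$ gives
\begin{equation}  \label{compare}
B \ge (1-\delta)A^{\kappa}.
\end{equation}
To a $\delta$-extremal pair we attach the probability measures
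$d\mu=\rho^{\gamma}d\zeta/M(\rho)$ and $d\mu'=\sigma^{\gamma}d\eta/M(\sigma)$,
their tails
$$
a(r)=\mu\{|\zeta|>r\}, \qquad b(r)=\mu'\{|\eta|>r\},
$$
and, when they exist, the moments
$$
\bar y=\int y \,d\mu, \qquad t=\int |\zeta|^2 \,d\mu, \qquad
s=\int |\eta|^2 \,d\mu'.
$$
Applying (\ref{compare}) to a truncation, we obtain
\begin{equation}  \label{tails}
b(r) \le \psi(a(r))+\delta \le a(r)+\delta, \qquad
\text{where } \psi(u)=1-(1-u)^{\kappa}.
\end{equation}

\begin{lem}  \label{decay}
There is a constant $0<u_0 \le \frac18$ with the following property.
If a pair is $\delta$-extremal with $\delta \le u_0$, and $a(r_0) \le u_0$ for
some $r_0>0$, then
$$
a(r) \le (Kr_0/r)^{10}+\delta \qquad \text{for all $r \ge r_0$.}
$$
\end{lem}

\pf
Since $\Lambda(\gamma) \ge c(\gamma)$, we have
$M(\sigma)^{1/\kappa} \le CM(\rho)$. So (\ref{far}) and (\ref{tails}) give
$a(Kr) \le C(a(r)+\delta)^{1/\kappa}$. As $\kappa<1$, we can choose $u_0$ so
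small that $a(Kr) \le K^{-10}(a(r)+\delta)$ whenever $a(r) \le u_0$ and
$\delta \le u_0$. By induction, $a(K^ir_0) \le K^{-10i}+\delta$ for all
$i \ge 0$. The function $a$ is non-increasing, and the lemma follows.
\qed

The next proposition is the only place where the projective maps are used.

\begin{prop}  \label{moments}
Suppose that a $\delta$-extremal pair, with $\delta>0$, vanishes on the planes
at distance greater than $D$ from the origin. Then
$$
s \ge \tau t - C\bigl( |\bar y|^2+\delta^{1/3}D^2 \bigr).
$$
\end{prop}

\pf
Let $|\epsilon|=h=\delta^{1/3}/D$, so that $hD \le \frac12$. For an $i$-plane
$(V,y)$ with $|y| \le D$ we have $\frac12 \le J_{\epsilon} \le 2$ and
$$
J_{\epsilon}^{-\nu} = 1-\nu\,\epsilon \cdot y
+\frac{\nu(\nu+1)}2 (\epsilon \cdot y)^2
-\frac{\nu}2 \, |y|^2 |P_{V^{\perp}}\epsilon|^2 + O(\delta).
$$
The average of this expression over the sphere $|\epsilon|=h$ is
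$$
1+\frac{\nu(\nu+1-i)}{2n} \, h^2|y|^2+O(\delta).
$$
Put $A=\int J_{\epsilon}^{-\nu}d\mu$ and $B=\int J_{\epsilon}^{-\nu}d\mu'$.
The linear term of $A$ is $-\nu\,\epsilon \cdot \bar y$, so
$$
A^{\kappa}=1+\kappa(A-1)+O\bigl( h^2|\bar y|^2+\delta \bigr).
$$
By Proposition \ref{projective} and (\ref{compare}), we have
$B \ge A^{\kappa}-C\delta$. Averaging over $\epsilon$ and dividing by $h^2$,
we get
$$
(\nu+1-k)\,s \ge \kappa(\nu+1-j)\,t - C\bigl( |\bar y|^2+\delta h^{-2} \bigr).
$$
Here $\nu+1-k=2\gamma+2+m$, $\nu+1-j=2\gamma+2+d$ and
$\delta h^{-2}=\delta^{1/3}D^2$.
\qed

\begin{prop}  \label{localized}
For every sufficiently small $\delta>0$ there is a $C\delta$-extremal pair
which vanishes on the planes at distance greater than $D=\delta^{-1/10}$ from
the origin and satisfies
$$
t \ge 1/C, \qquad s \ge \tau t-C\delta^{2/15}.
$$
\end{prop}

\pf
Start with any $\delta$-extremal pair. Consider the infimum of the radii $r$
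such that $\mu\{\dist(\zeta,z)>r\} \le u_0$ for some $z \in \BB R^n$.
It is positive, because $\mu$ is absolutely continuous and the set
$\{\dist(\zeta,z) \le r\}$ has measure $\omega_dr^d$ for every $z$.
After a dilation we may assume that this infimum is $1$. Let
$$
W(z)=\int \min\bigl( \dist(\zeta,z),D \bigr)^2 \,d\mu.
$$
Lemma \ref{decay}, applied with $r_0=2$ and a suitable point $z_0$ as the
origin, shows that $W(z_0) \le C+\delta D^2 \le C$.
Now translate so that $W(0) \le \inf W+\delta$. Then $W(0) \le C$.
For small $\delta$, Chebyshev's inequality gives $a(r_1) \le u_0$ with a
constant $r_1 \le D$ that does not depend on $\delta$. A second application of
Lemma \ref{decay} yields $a(D) \le C\delta$.

Put $v=\int_{|\zeta| \le D} y \,d\mu$. Since
$\dist(\zeta,z)^2=|y-P_Vz|^2 \le |y|^2-2y \cdot z+|z|^2$, we have
$$
W(z) \le W(0)-2v \cdot z+|z|^2.
$$
Taking $z=v$, we obtain $|v|^2 \le \delta$.

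Finally, truncate the pair at the radius $D$. This multiplies $M(\rho)$ by
$1-a(D)$ and does not increase $M(\sigma)$, so the new pair is
$C\delta$-extremal. Its first moment is $v/(1-a(D))$. Our choice of scale gives
$a(\frac12)>u_0$, so its second moment $t$ is at least $\frac14(u_0-C\delta)$.
Proposition \ref{moments} gives the bound on $s$, because
$\delta^{1/3}D^2=\delta^{2/15}$.
\qed

\section{The Ratio $\Lambda(\gamma+1)/\Lambda(\gamma)$ and
the Proof of Theorem \ref{main}}

In this section we compare two consecutive values of $\Lambda$, deduce Theorem
\ref{dual} and find the cases of equality. The functional equation of the gamma
function gives
\begin{equation}  \label{c-ratio}
\frac{c(\gamma+1)}{c(\gamma)}=\frac{(1-\alpha)^m}{(1-\beta)^d}
= \frac{\bigl( 1+\frac m{2\gamma+2} \bigr)^d}
{\bigl( 1+\frac d{2\gamma+2} \bigr)^m} > 1,
\end{equation}
where the inequality holds because $u^{-1}\log(1+u)$ is strictly decreasing.
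It can be restated as $\psi(\alpha)<\beta$. The function $\psi$ is convex and
$\psi(0)=0$, so
\begin{equation}  \label{slope}
\psi(u) \le \tau'u \quad \text{for } 0 \le u \le \alpha, \qquad
\text{where } \tau'=\psi(\alpha)/\alpha<\tau.
\end{equation}

Let $(\rho,\sigma)$ be $\delta$-extremal. By Lemma \ref{operations}, the pair
\begin{equation}  \label{new-pair}
\hat\rho=(\rho^{\gamma}\rho_r)^{1/(\gamma+1)}, \qquad
\hat\sigma=(\sigma^{\gamma}\sigma_r)^{1/(\gamma+1)}
\end{equation}
is admissible for every $r>0$. The integral $\int \rho_r\,d\mu$ is a continuous
function of $r$ with limits $0$ at $0$ and $1$ at $\infty$, so we can choose
$r$ such that
\begin{equation}  \label{radius}
\int \rho_r \,d\mu=1-\alpha.
\end{equation}
Testing $\Lambda(\gamma+1)$ on (\ref{new-pair}), we get
\begin{equation}  \label{step}
\Lambda(\gamma+1) \ge (1-\delta)^d \, \Lambda(\gamma) \cdot
\frac{(1-\alpha)^m}{\bigl( \int \sigma_r \,d\mu' \bigr)^d}.
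\end{equation}
If $\mu'$ were carried by $\{|\eta| \le r\}$ and $\mu$ by
$\{|\zeta| \le r\}$, then $s \ge \tau t$ would give
$\int \sigma_r\,d\mu' \le 1-\beta$ at once. The next lemma shows that the mass
outside this ball can only help.

\begin{lem}  \label{denominator}
Consider a $\delta$-extremal pair with $t<\infty$ and $s \ge \tau t-e_1$.
Assume either that it vanishes on the planes at distance greater than $D$ from
the origin, and put $e_2=\delta D^2$, or that $\delta=0$, and put $e_2=0$.
Let $r$ satisfy (\ref{radius}), and let $t_+=\int (|\zeta|^2-r^2)_+ \,d\mu$.
Then $t=\alpha r^2+t_+$ and
$$
\int \sigma_r \,d\mu' \le
1-\beta-\frac{(\tau-\tau')\,t_+ - e_1-e_2}{r^2}.
$$
\end{lem}

\pf
Condition (\ref{radius}) says that $\int \min(|\zeta|,r)^2 d\mu=\alpha r^2$.
This gives $t=\alpha r^2+t_+$ and also $a(r) \le \alpha$. By (\ref{tails}) and
(\ref{slope}), we have $b(u) \le \tau'a(u)+\delta$ for $u \ge r$. Hence
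$$
s_+ = \int (|\eta|^2-r^2)_+ \,d\mu' = \int_r^{\infty} 2u\,b(u) \,du
\le \tau't_+ + e_2.
$$
Therefore
$$
r^2 \Bigl( 1-\int \sigma_r \,d\mu' \Bigr) = s-s_+
\ge \tau(\alpha r^2+t_+)-e_1-\tau't_+-e_2,
$$
and $\tau\alpha=\beta$.
\qed

We apply the lemma to the pairs of Proposition \ref{localized} and let
$\delta \to 0$. Then $e_1+e_2 \to 0$, while $t \ge 1/C$.
If $(\tau-\tau')t_+ \ge e_1+e_2$, then $\int \sigma_r\,d\mu' \le 1-\beta$.
Otherwise $t_+$ is small, $\alpha r^2=t-t_+$ is bounded away from zero, and
$\int \sigma_r\,d\mu' \le 1-\beta+C(e_1+e_2)$.
So (\ref{step}) and (\ref{c-ratio}) give, in the limit,
$$
\frac{\Lambda(\gamma+1)}{\Lambda(\gamma)} \ge \frac{c(\gamma+1)}{c(\gamma)}
\qquad \text{for every } \gamma>0.
$$
Iterating this and using Lemma \ref{apriori}, we obtain
$$
1 \le \frac{\Lambda(\gamma)}{c(\gamma)} \le
\frac{\Lambda(\gamma+N)}{c(\gamma+N)} \le \frac1{c(\gamma+N)},
\qquad N=1,2,\dots.
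$$
Since $\Gamma(x+h)/\Gamma(x) \sim x^h$ as $x \to \infty$, we have
$c(\gamma+N) \to 1$. This proves Theorem \ref{dual}, and with it
(\ref{main-ineq}).

It remains to find the cases of equality for $j=0$, when $d=n$. Suppose that
$F$ gives equality in (\ref{main-ineq}) and $0<\|F\|_p<\infty$. Both
inequalities in (\ref{Holder}) are then equalities. So the pair
(\ref{pair-of-F}) is $0$-extremal, and $F$ is a multiple of
$\rho^{\gamma+m/2}$. By Lemma \ref{decay} and (\ref{tails}),
$b(u) \le a(u)=O(u^{-10})$ as $u \to \infty$.
We translate so that $\bar y=0$. The truncation at a radius $D$ is
$O(D^{-10})$-extremal, and its moments converge to those of $(\rho,\sigma)$ as
$D \to \infty$. Thus Proposition \ref{moments} gives $s \ge \tau t$.

Choose $r$ by (\ref{radius}) and apply Lemma \ref{denominator} with
$e_1=e_2=0$. As $\Lambda=c$, comparing (\ref{step}) with (\ref{c-ratio}) shows
that $t_+=0$ and that the pair (\ref{new-pair}) attains $\Lambda(\gamma+1)$.
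The first fact gives $b(r) \le a(r)=0$. The second gives
$\Rad^*(\hat\sigma^{-d/2})=\hat\rho^{-m/2}$ almost everywhere, since otherwise
we could increase $\hat\rho$. So there is equality in the H\"older inequality
used in Lemma \ref{operations}(c). That is, for $\mu$-almost every $x$, the
quotient $\sigma/\sigma_r$ takes one value $u(x)$ on almost all planes through
$x$.

It follows that, for every $\lambda>0$, both pairs
$$
\bigl( \rho\one_{u \le \lambda}, \,
\sigma\one_{\sigma \le \lambda\sigma_r} \bigr), \qquad
\bigl( \rho\one_{u>\lambda}, \, \sigma\one_{\sigma>\lambda\sigma_r} \bigr)
$$
are admissible. Let $A_1$, $A_2$ be the fractions of $M(\rho)$ and $B_1$, $B_2$
the fractions of $M(\sigma)$ that they carry. Then
$A_1+A_2=B_1+B_2=1$, and $B_i \ge A_i^{\kappa}$ by (\ref{compare}).
As $\kappa<1$, this forces $B_1 \in \{0,1\}$. Since $\lambda$ is arbitrary,
$\sigma/\sigma_r$ is constant $\mu'$-almost everywhere. In other words,
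$\sigma=\lambda_0\sigma_r\one_Y$ for some $\lambda_0>0$ and some measurable set
$Y \subset \A_k$.

In particular, $\rho$ is at most a multiple of $\rho_r$, so $F$ is bounded and
compactly supported. The Fourier transform of $(T_kF)(V',\cdot)$ is the
restriction of $\widehat F$ to $V'$, and in polar coordinates
$$
\int \int_{V'} |\widehat F(\xi)|^2 \, |\xi|^k \,d\xi\,dV' = C\|F\|_2^2<\infty.
$$
Since $k \ge 1$, the function $(T_kF)(V',\cdot)$ lies in the Sobolev space
$H^{1/2}(V')$ for almost every $V'$. It equals
$(\lambda_0\sigma_r)^{\gamma+d/2}\one_Y$, and $\sigma_r$ is smooth and positive
in the ball $\{|y'|<r\}$. Hence $\one_Y(V',\cdot)$ is locally in $H^{1/2}$ on
this ball. A function with values in $\{0,1\}$ which is locally in $H^{1/2}$ on
a connected open set is constant almost everywhere \cite{Br}. The constant here
is $1$, because $\int_{V'} T_kF\,dy'=\int F>0$. Thus
$\sigma=\lambda_0\sigma_r$. By Lemma \ref{operations}(d), $\rho$ is a multiple
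of $\rho_r$, and so $F$ has the form (\ref{extremals}).
Theorem \ref{main} is proved.

\end{document}
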